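\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{conjecture}[equation]{Conjecture}
\newtheorem{remark}[equation]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{sideremark}[equation]{Side-remark}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rk}{rk}
\newcommand{\GL}{\mathrm{GL}}

\begin{document}
\title{Rigid products of two Schubert classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G(k,n)$ be a complex Grassmannian. A nonzero product of two Schubert classes is the class of a Richardson variety. It is called \emph{rigid} if all irreducible subvarieties with this class are Richardson varieties. Liu, Sheshmani, and Yau conjectured that a product with at least two Schubert terms is never rigid. We show that this conjecture fails in every Grassmannian with $k\ge 14$ and $n-k\ge 14$.

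Our counterexamples have a stronger property. Up to translation, each of them is determined among all irreducible subvarieties by the list of Schubert classes occurring in its class, without any knowledge of the coefficients.
\end{abstract}

\section{Introduction}

Let $V$ be a complex vector space of dimension $n$, and let $G(k,V)=G(k,n)$ be the Grassmannian of its $k$-dimensional subspaces. The class of a subvariety of $G(k,n)$ is a linear combination of Schubert classes with nonnegative coefficients. We are interested in the cases where the subvariety can be recovered from this linear combination.

For a single Schubert class, the situation is well understood. Coskun \cite{coskun} found all Schubert classes in $G(k,n)$ that are represented by Schubert varieties only. The same question for multiples of Schubert classes was studied by Walters \cite{walters}, Bryant \cite{bryant}, and Hong \cite{hong}, and was answered completely in \cite{roblesthe} and \cite{coskunrobles}.

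The next natural case is a nonzero product of two Schubert classes, called a \emph{Richardson class}. It is represented by a \emph{Richardson variety}, the intersection of two Schubert varieties defined by opposite flags. By \cite{bcp}, a torus-stable Richardson variety is determined by its \emph{equivariant} class. The ordinary class carries much less information. Following \cite{lsy}, let us call a Richardson class \emph{rigid} if every irreducible subvariety representing it is a Richardson variety. Already the square of the hyperplane class in $G(2,4)$ is not rigid: the Richardson variety is a smooth quadric surface, and a quadric cone has the same class. Liu, Sheshmani, and Yau proposed that this is the general rule.

\begin{conjecture}[{\cite[Conjecture 1.1]{lsy}}]\label{conj}
A Richardson class in $G(k,n)$ with at least two nonzero terms in its Schubert expansion is not rigid.
\end{conjecture}

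They proved it if $k$ or $n-k$ equals 2 or 3, if $k=4$ and $n\le 12$, if one of the factors is a special Schubert class, and if both factors correspond to partitions with at most two rows \cite[Theorem 1.2]{lsy}.

Our goal is to \emph{disprove Conjecture \ref{conj} for all $k$ and $n$ with $k\ge 14$ and $n-k\ge 14$}, see Corollary \ref{false}. The smallest of our counterexamples looks as follows. Let $V=W\oplus E$ with $\dim W=16$ and $\dim E=12$, and let $F\subset W$ have dimension 8. Then the Richardson variety
$$
\{\Lambda\in G(14,V) : \dim(\Lambda\cap F)\ge 4,\ \dim(\Lambda\cap W)\ge 8,\ \dim(\Lambda\cap E)\ge 6\}
$$
has a rigid class.

In fact, we will get a family of Richardson varieties $R$ depending on four integers, and we will prove more than rigidity for them. If an irreducible subvariety has the same Schubert terms as $R$, with arbitrary positive coefficients, then it is a translate of $R$ (Theorem \ref{main}). This also says something about the problem of deciding which classes come from irreducible subvarieties, considered in \cite{huh} for products of projective spaces. Namely, effective cones of Grassmannians have faces of arbitrarily large dimension whose relative interior contains \emph{exactly one} such class (Corollary \ref{face} and Proposition \ref{manyterms}).

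The proof has two steps. We first determine the tangent space of the unknown subvariety at a general point, and then we integrate. This plan, and the link between Schubert classes and tangent spaces in Lemma \ref{tangentsupport}, come from the work on Schubert varieties in \cite{walters,bryant,hong}. The new difficulty is in the first step. The Schubert terms of $R$ force the tangent space, which is a space of matrices, to have several blocks of zeros (Section \ref{sectiondefects}). These blocks correspond to the cases of equality in an inequality of Hall type, so they form a lattice. We have to show that the lattice is not a chain, as it would be for a Schubert variety. We do this by looking at the matrices whose image lies in a general subspace (Section \ref{sectionmatrices}). The integration is done in Section \ref{sectionintegration}.

We do not classify all rigid Richardson classes. We also do not know the smallest $k$ for which Conjecture \ref{conj} fails. By \cite{lsy} and the results below, it is between 4 and 14.

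\section{Notation and Preliminaries}

We work over $\mathbb C$ and write $m=n-k$. Throughout the paper, $S$ and $Q$ are vector spaces of dimensions $k$ and $m$. The tangent space of $G(k,V)$ at $\Lambda$ is identified with $\Hom(\Lambda,V/\Lambda)$. For a subspace $L\subseteq\Hom(S,Q)$ and a subspace $U\subseteq S$, we denote by $LU$ the span of all vectors $xu$ with $x\in L$ and $u\in U$. The annihilator of $L$ is denoted by $L^\perp\subseteq S\otimes Q^*$.

Partitions are identified with Young diagrams, and $(a^b)$ means $b$ parts equal to $a$. If $\kappa$ fits into the $k\times m$ rectangle, then $\sigma_\kappa$ is the Schubert class of codimension $|\kappa|$. It is the class of the variety given by the conditions $\dim(\Lambda\cap V_{m+i-\kappa_i})\ge i$ for a complete flag $V_\bullet$.

\subsection{The variety $R$}

Let us fix nonnegative integers $f,g,v,t$ such that
\begin{equation}\label{parameters}
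f\le g,\qquad g+2\le v\le f+g-2,\qquad t\ne 1.
\end{equation}
These inequalities imply $f\ge 4$. Set
$$
N=f+g+v+t,\qquad \Delta=\{0,\ f,\ v,\ f+g,\ f+v,\ f+g+v\}.
$$
The elements of $\Delta$ are listed in increasing order, and any two of them differ by at least 2. Whenever these numbers are involved, we assume that $k\ge N$ and $m\ge N$.

Choose decompositions $S=S_0\oplus\ldots\oplus S_4$ and $Q=Q_1\oplus\ldots\oplus Q_5$ whose summands have dimensions $(k-N,f,g,v,t)$ and $(f,g,v,t,m-N)$, respectively. Let $L_0\subseteq\Hom(S,Q)$ consist of all $x$ such that
$$
xS_0=0,\quad xS_1\subseteq Q_1,\quad xS_2\subseteq Q_1\oplus Q_2,\quad xS_3\subseteq Q_3,\quad xS_4\subseteq Q_1\oplus\ldots\oplus Q_4.
$$
For $k=m=N$, this is the space of all block matrices
$$
\begin{pmatrix} *&*&0&*\\ 0&*&0&*\\ 0&0&*&*\\ 0&0&0&*\end{pmatrix}
$$
with square diagonal blocks of sizes $f,g,v,t$. A space of linear maps is called \emph{standard} if it equals $L_0$ for some choice of the decompositions.

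Now identify $V$ with $S\oplus Q$ and set
$$
F=S_1\oplus Q_1,\quad W=F\oplus S_2\oplus Q_2,\quad E=S_3\oplus Q_3,\quad V'=W\oplus E\oplus S_4\oplus Q_4.
$$
Let $R\subseteq G(k,V)$ consist of the subspaces $S_0\oplus\Lambda$, where $\Lambda\in G(N,V')$ satisfies
\begin{equation}\label{defr}
\dim(\Lambda\cap F)\ge f,\qquad \dim(\Lambda\cap W)\ge f+g,\qquad \dim(\Lambda\cap E)\ge v.
\end{equation}

\begin{lemma}\label{richardson}
$R$ is a Richardson variety, and its tangent space at a general point is standard.
\end{lemma}
\begin{proof}
Take an ordered basis of $V$ that runs through bases of $S_0$, $F$, $S_2\oplus Q_2$, $S_4\oplus Q_4$, $E$, and $Q_5$, in this order. Its initial and final segments define two opposite flags. The conditions
$$
S_0\subseteq\Lambda\subseteq S_0\oplus V',\quad \dim(\Lambda\cap(S_0\oplus F))\ge k-N+f,\quad \dim(\Lambda\cap(S_0\oplus W))\ge k-N+f+g
$$
define a Schubert variety for the first flag. The condition $\dim(\Lambda\cap(E\oplus Q_5))\ge v$ defines one for the second flag. Their intersection is $R$. In particular, $R$ is irreducible.

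The graphs of the maps $x\in\Hom(S,Q)$ form an open subset of $G(k,V)$, and the graph of $x$ is in $R$ exactly when $x\in L_0$. Translations of this affine chart come from $\GL(V)$. Hence the tangent spaces of $R$ at all points of the chart are standard.
\end{proof}

\subsection{Supports of subvarieties and of spaces of matrices}

The \emph{support} of an irreducible closed subvariety $Y\subseteq G(k,V)$ is
$$
\supp Y=\Big\{\kappa : |\kappa|=\dim Y,\ \int_Y\sigma_\kappa>0\Big\}.
$$
By Poincar\'e duality, the numbers $\int_Y\sigma_\kappa$ are the coefficients in the Schubert expansion of $[Y]$. So, two subvarieties have equal supports exactly when their classes have the same Schubert terms.

There is a parallel notion in linear algebra. By the Cauchy formula,
\begin{equation}\label{cauchy}
{\textstyle\bigwedge^d}\Hom(S,Q)=\bigoplus_{|\kappa|=d} I_\kappa,\qquad I_\kappa=\mathbb S_\kappa(S^*)\otimes\mathbb S_{\kappa^T}(Q).
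\end{equation}
Here $\kappa$ fits into the $k\times m$ rectangle, $\kappa^T$ is the transposed diagram, and $\mathbb S$ denotes a Schur functor. The $I_\kappa$ are pairwise non-isomorphic irreducible representations of $\Gamma=\GL(S)\times\GL(Q)$. The wedge product of the matrix units corresponding to the boxes of $\kappa$ is a highest weight vector of $I_\kappa$. For a $d$-dimensional subspace $L\subseteq\Hom(S,Q)$, let $\supp L$ be the set of all $\kappa$ such that the line $\bigwedge^dL$ has a nonzero projection to $I_\kappa$.

\begin{remark}\label{functorial}
The decomposition (\ref{cauchy}) is functorial in $S$ and $Q$. Therefore, adding zero rows and zero columns to a space of matrices does not change its support.
\end{remark}

\begin{lemma}\label{tangentsupport}
Let $Y\subseteq G(k,V)$ be an irreducible closed subvariety. Then $\supp T_\Lambda Y=\supp Y$ for general $\Lambda\in Y$. In particular, $\supp R=\supp L_0$.
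\end{lemma}
\begin{proof}
Let $|\kappa|=\dim Y$, and let $\Omega$ be the open cell of a Schubert variety of class $\sigma_\kappa$. In suitable bases, the conormal space of $\Omega$ at any point is spanned by the matrix entries corresponding to the boxes of $\kappa$. The $\Gamma$-orbit of their wedge product spans $I_\kappa^*$. The stabilizer of $\Lambda$ in $\GL(V)$ surjects onto $\GL(\Lambda)\times\GL(V/\Lambda)$. Hence, for a smooth point $\Lambda\in Y$, we have $\kappa\in\supp T_\Lambda Y$ if and only if some translate of $\Omega$ meets $Y$ transversally at $\Lambda$.

By Kleiman's theorem \cite{kleiman}, a general translate of $\Omega$ meets $Y$ transversally, at smooth points of $Y$, and the number of these points is $\int_Y\sigma_\kappa$. Also, a point of transversal intersection persists when the translate is moved slightly. So, $\kappa\in\supp Y$ if and only if $\kappa\in\supp T_\Lambda Y$ for at least one smooth point $\Lambda$. The latter condition on $\Lambda$ is Zariski open, and there are finitely many $\kappa$.
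\end{proof}

\begin{lemma}\label{generic}
Let $L,L'\subseteq\Hom(S,Q)$ be subspaces with $\supp L=\supp L'$, and let $Z\subseteq\Hom(S,Q)$ be any subspace. Then $\dim L=\dim L'$, and $\dim(L\cap\gamma Z)=\dim(L'\cap\gamma Z)$ for general $\gamma\in\Gamma$.
\end{lemma}
\begin{proof}
Both spaces have dimension $d=|\kappa|$, where $\kappa$ is any element of the support. The inequality $\dim(\gamma L\cap Z)\ge j$ means that the line $\gamma\bigwedge^dL$ is in the subspace $\bigwedge^jZ\wedge\bigwedge^{d-j}\Hom(S,Q)$. So, it holds for all $\gamma$ exactly when this subspace contains the $\Gamma$-module generated by $\bigwedge^dL$. Since (\ref{cauchy}) has no multiplicities, this module is $\bigoplus_{\kappa\in\supp L}I_\kappa$, and it is the same for $L$ and $L'$.
\end{proof}

\begin{example}
Equal supports do not make two spaces of matrices equivalent in general. The two spaces
$$
\left\{\begin{pmatrix}a&0\\0&b\end{pmatrix}\right\}\quad\text{and}\quad\left\{\begin{pmatrix}a&b\\0&a\end{pmatrix}\right\}
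$$
both have support $\{(2),(1,1)\}$. They are the tangent spaces of the smooth quadric and of the quadric cone mentioned in the Introduction. Section \ref{sectionmatrices} shows that $L_0$ has no degenerations of this kind with the same support.
\end{example}

\section{Criterion for a block of zeros}\label{sectiondefects}

In this section, we extract some numbers from the support of a space of matrices and use them to detect blocks of zeros. The dimensions $k$ and $m$ are arbitrary here.

\begin{definition}
Let $L\subseteq\Hom(S,Q)$, $p\le k$, and $q\le m$. The \emph{defect} $\delta_L(p,q)$ is the dimension of $L^\perp\cap(\Pi\otimes\Sigma)$ for general subspaces $\Pi\subseteq S$ and $\Sigma\subseteq Q^*$ of dimensions $p$ and $q$. Equivalently, it is the codimension of the image of $L$ in $\Hom(\Pi,\Sigma^*)$.

For a subspace $Q'\subseteq Q$, the \emph{slice} $L[Q']$ is $L\cap\Hom(S,Q')$, regarded as a subspace of $\Hom(S,Q')$.
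\end{definition}

For special $\Pi$ and $\Sigma$, the dimension of $L^\perp\cap(\Pi\otimes\Sigma)$ can only be larger. We will often use the following observation: if $LU\subseteq U'$, then
\begin{equation}\label{zeroblock}
(U\cap\Pi)\otimes(U'^\perp\cap\Sigma)\subseteq L^\perp\cap(\Pi\otimes\Sigma).
\end{equation}

\begin{corollary}\label{samedefects}
If $\supp L=\supp L'$, then $\delta_L=\delta_{L'}$. Moreover, for a general subspace $Q'\subseteq Q$ of any given dimension, the slices $L[Q']$ and $L'[Q']$ have equal dimensions and equal defects.
\end{corollary}
\begin{proof}
The first claim is the case $Q'=Q$ of the second one. For the dimensions, apply Lemma \ref{generic} to $Z=\Hom(S,Q')$. For the defects, consider the triples $(Q',\Pi,\Sigma)$ with $\Pi\subseteq S$ and $\Sigma\subseteq Q'^*$ of dimensions $p$ and $q$. They form one $\Gamma$-orbit. Let $Z$ consist of all $x\in\Hom(S,Q')$ such that $\Sigma$ vanishes on $x\Pi$. For a general triple,
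$$
\delta_{L[Q']}(p,q)=pq-\dim L[Q']+\dim(L\cap Z),
$$
and we can apply Lemma \ref{generic} again.
\end{proof}

For the spaces we need, the defects are computed by counting boxes.

\begin{lemma}\label{boxes}
Let $\mu$ and $\rho$ be partitions. Let $\varphi_i,\varphi'_i,\psi_1,\ldots,\psi_t\in S^*$ be linearly independent, and let $w_j,w'_j\in Q$ be linearly independent. Let $L\subseteq S^*\otimes Q$ be spanned by
$$
\varphi_i\otimes w_j\ \text{ for }(i,j)\in\mu,\qquad \varphi'_i\otimes w'_j\ \text{ for }(i,j)\in\rho,\qquad \psi_l\otimes Q\ \text{ for }1\le l\le t.
$$
If $p\le t$, then $\delta_L(p,q)=0$. If $p>t$, put $\mu$ into the upper left corner of a $(p-t)\times q$ rectangle, and put $\rho$, rotated by $180^\circ$, into its lower right corner. (The diagrams may stick out of the rectangle.) Then $\delta_L(p,q)$ is the number of boxes of the rectangle that remain uncovered.
\end{lemma}
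\begin{proof}
For general $\Pi$ and $\Sigma$, our vectors are mapped to general vectors of $\Pi^*$ and $\Sigma^*$. If $p\le t$, the images of the $\psi_l$ span $\Pi^*$, and we are done. Otherwise, replace $\Pi^*$ with its quotient by these images, which has dimension $p-t$.

The span of the tensors $\varphi_i\otimes w_j$ over a Young diagram depends only on the flags generated by the sequences $(\varphi_i)$ and $(w_j)$. The same is true for the primed sequences. In each of the two vector spaces, the primed and the unprimed flags are in general position. So, there is a basis whose initial segments give one flag and whose final segments give the other. In these bases, the image of $L$ is spanned by the matrix units corresponding to the covered boxes.
\end{proof}

The next lemma is a converse to (\ref{zeroblock}).

\begin{lemma}\label{corner}
Let $L\subseteq\Hom(S,Q)$, $p+2\le k$, and $q+2\le m$. Suppose that
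$$
\delta_L(p+1,q+1)=1,\qquad \delta_L(p+2,q+1)=\delta_L(p+1,q+2)=2.
$$
Then there is a unique pair of subspaces $U\subseteq S$ of codimension $p$ and $U'\subseteq Q$ of dimension $q$ such that $LU\subseteq U'$.
\end{lemma}
\begin{proof}
Let $\Pi\subset\Pi'\subseteq S$ and $\Sigma\subseteq Q^*$ be general subspaces of dimensions $p+1$, $p+2$, and $q+1$. Then $K=L^\perp\cap(\Pi'\otimes\Sigma)$ has dimension 2. For every hyperplane $H\subset\Pi'$, the space $K\cap(H\otimes\Sigma)$ is nonzero.

For a fixed nonzero $\xi\in K$, the hyperplanes $H$ with $\xi\in H\otimes\Sigma$ form a projective space of dimension $p+1-\rk\xi$. As $\xi$ runs through the projective line $\mathbb P(K)$, these spaces must cover the $(p+1)$-dimensional space of all hyperplanes. So, a general element of $K$ has rank 1, and then all nonzero elements have rank 1. A two-dimensional space with this property has the form $u\otimes\Sigma_2$ or $\Pi_2\otimes\theta$, where $u$ and $\theta$ are vectors, and $\Sigma_2$ and $\Pi_2$ are planes. The first form is impossible, as we see by taking a hyperplane $H$ not containing $u$. Hence $K=\Pi_2\otimes\theta$.

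It follows that the line $L^\perp\cap(\Pi\otimes\Sigma)$ is spanned by a tensor $u\otimes\theta$. The lines $[u]$ and $[\theta]$ depend rationally on $(\Pi,\Sigma)$, and $[\theta]$ stays the same when $\Pi$ moves inside $\Pi'$. The tangent directions of such moves form the space $\Hom(\Pi,\Pi'/\Pi)$. For general $\Pi'$, these spaces together span $\Hom(\Pi,S/\Pi)$. Therefore, $[\theta]$ depends on $\Sigma$ only. By the symmetric argument, $[u]$ depends on $\Pi$ only.

Let $U$ be the span of all the lines $[u]$, and let $A\subseteq Q^*$ be the span of all the lines $[\theta]$. Then $U\otimes A\subseteq L^\perp$. The spaces $U\cap\Pi$ and $A\cap\Sigma$ are nonzero for general $\Pi$ and $\Sigma$, and they are lines because $\delta_L(p+1,q+1)=1$. So, $U$ has codimension $p$, $A$ has codimension $q$, and we can take $U'=A^\perp$.

Conversely, let $(U,U')$ be any pair as in the statement. By (\ref{zeroblock}), we have $U\cap\Pi=[u]$ and $U'^\perp\cap\Sigma=[\theta]$ for general $\Pi$ and $\Sigma$. These lines span $U$ and $U'^\perp$, which proves the uniqueness.
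\end{proof}

We will also need to return from the slices to the whole space.

\begin{lemma}\label{slicesspan}
Let $L'\subseteq L\subseteq\Hom(S,Q)$ be subspaces. Suppose that, for a general $Q'\subseteq Q$ of a certain dimension, $L[Q']\subseteq L'$ and no nonzero vector of $S$ is killed by all elements of $L[Q']$. Then $L'=L$.
\end{lemma}
\begin{proof}
The slices form a vector bundle over a dense open subset of the Grassmannian of subspaces $Q'$. Fix a general $Q'$, an element $x\in L[Q']$, and a tangent vector $h\in\Hom(Q',Q/Q')$. Take a germ of a curve $Q'(\tau)$ with $Q'(0)=Q'$ and with velocity $h$, and extend $x$ to a section $x(\tau)\in L[Q'(\tau)]\subseteq L'$. The derivative of $x(\tau)$ at $\tau=0$ belongs to $L'$, and its image in $\Hom(S,Q/Q')$ is $hx$.

Since the elements of $L[Q']$ have no common kernel, the products $hx$ span $\Hom(S,Q/Q')$. So, the map $L\to\Hom(S,Q/Q')$ is already surjective on $L'$. Its kernel $L[Q']$ is contained in $L'$, hence $L'=L$.
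\end{proof}

\section{Spaces of matrices with the same support as $L_0$}\label{sectionmatrices}

This section is devoted to the following proposition.

\begin{proposition}\label{matrices}
If $L\subseteq\Hom(S,Q)$ and $\supp L=\supp L_0$, then $L$ is standard.
\end{proposition}

Let us fix such a space $L$. \emph{Until Subsection \ref{subsectionreduction}, we assume that $k=m=N$.}

\subsection{Tight subspaces}

\begin{lemma}\label{defects}
If no element $r\in\Delta$ satisfies $N-p<r<q$, then $\delta_L(p,q)=0$. If exactly one does, then $\delta_L(p,q)=(p-N+r)(q-r)$.
\end{lemma}
\begin{proof}
By Corollary \ref{samedefects}, we may replace $L$ with $L_0$. Then Lemma \ref{boxes} applies with
\begin{equation}\label{murho}
\mu=((f+g)^g,f^f),\qquad \rho=(v^v).
\end{equation}
If $p\le t$, the defect is zero, and no $r\in\Delta$ exceeds $N-p$. Let $p>t$. A box $(i,j)$ of the $(p-t)\times q$ rectangle is outside $\mu$ when
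$$
i>f+g,\qquad\text{or}\qquad i>g\text{ and }j>f,\qquad\text{or}\qquad j>f+g.
$$
It is outside the rotated $\rho$ when $i\le p-t-v$ or $j\le q-v$. So, the uncovered boxes form a union of six rectangles. Their sizes are $(p-N+r)\times(q-r)$, where $r=0,f,f+g$ for the condition $i\le p-t-v$, and $r=v,f+v,f+g+v$ for the condition $j\le q-v$. Such a rectangle is nonempty exactly when $N-p<r<q$.
\end{proof}

\begin{definition}
A subspace $U\subseteq S$ is \emph{tight} if $\dim LU=\dim U$.
\end{definition}

Part \ref{hall} of the next lemma is the usual linear analogue of the condition in Hall's marriage theorem, and part \ref{lattice} is its standard consequence.

\begin{lemma}\label{tight}
\begin{enumerate}
\item\label{hall} We have $\dim LU\ge\dim U$ for all subspaces $U\subseteq S$.
\item\label{lattice} Sums and intersections of tight subspaces are tight.
\item\label{list} For each $r\in\Delta\cup\{N\}$, there is exactly one tight subspace $U_r$ of dimension $r$. There are no other tight subspaces.
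\item\label{top} For each $r\in\Delta$, we have $U_r\subseteq U_{f+g+v}$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\dim U=r$ and $\dim LU<r$, then $\delta_L(N-r+1,r)>0$ by (\ref{zeroblock}). This contradicts Lemma \ref{defects} and proves part \ref{hall}.

If $A$ and $B$ are tight, then
$$
\dim L(A+B)+\dim L(A\cap B)\le\dim LA+\dim LB=\dim(A+B)+\dim(A\cap B).
$$
Together with part \ref{hall}, this gives part \ref{lattice}.

Part \ref{list} is clear for $r=0$ and $r=N$, so let $0<r<N$. If there is a tight subspace of dimension $r$, then $\delta_L(N-r+1,r+1)>0$ by (\ref{zeroblock}), and $r\in\Delta$ by Lemma \ref{defects}. Conversely, let $r\in\Delta$. Then $r\pm1\notin\Delta$, and $2\le r\le N-2$ since $t\ne1$. Lemma \ref{defects} gives
$$
\delta_L(N-r+i,\,r+j)=ij\qquad\text{for }i,j\in\{1,2\}.
$$
The existence and uniqueness of $U_r$ follow from Lemma \ref{corner} and part \ref{hall}.

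For part \ref{top}, denote $P=U_{f+g+v}$. If $t=0$, then $P=S$. Otherwise, let $Q'\subseteq Q$ be a general subspace of dimension $t$. Then $Q'\cap LP=0$, so $L[Q']\subseteq\Hom(S/P,Q')$. This inclusion is an equality, because $\dim L[Q']=\dim L_0[Q']=t^2$ by Corollary \ref{samedefects}. Varying $Q'$, we get $\Hom(S/P,Q)\subseteq L$. Hence $LU=Q$ whenever $U\not\subseteq P$, and such a subspace $U$ is tight only if $U=S$.
\end{proof}

\subsection{Two tight subspaces that are not nested}

Nothing proved so far prevents the subspaces $U_r$ from forming a chain. The following lemma rules this out, and it is the main step of the paper.

\begin{lemma}\label{notnested}
$U_{f+g}\not\subseteq U_{f+v}$.
\end{lemma}
\begin{proof}
Let $Q'\subseteq Q$ be a general subspace of codimension $f-1$. Denote $M=L[Q']$ and $e=v-f+2$.

\emph{Step 1. The defects of $M$.} The subspaces $Q_1$, $Q_1\oplus Q_2$, and $Q_3$ meet $Q'$ in dimensions $1$, $g+1$, and $e-1$. So, Lemma \ref{boxes} applies to $L_0[Q']$ with the partitions
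$$
\mu'=((g+1)^g,1^f),\qquad \rho'=((e-1)^v).
$$
By Corollary \ref{samedefects}, it also computes the defects of $M$. We claim that
\begin{align}
\delta_M(t+g+i,\,e+j)&=ij\qquad(1\le i\le 2,\ 1\le j\le g),\label{m1}\\
\delta_M(t+v+1,\,e)&=0,\label{m2}\\
\delta_M(N,1)&=0.\label{m3}
\end{align}
In the $(g+i)\times(e+j)$ rectangle, $\rho'$ covers the last $e-1$ columns entirely, since $g+2\le v$. In the remaining $j+1$ columns, $\mu'$ covers exactly the first $g$ rows and the first column. This proves (\ref{m1}). In the $(v+1)\times e$ rectangle, $\rho'$ covers everything except the first row and the first column. These are covered by $\mu'$, since $e\le g+1$ and $v+1\le f+g$. This proves (\ref{m2}). Finally, the first columns of $\mu'$ and $\rho'$ have total length $N-t$, which proves (\ref{m3}).

\emph{Step 2. We have $\dim MU_{f+v}\le e$.} By (\ref{m1}) and Lemma \ref{corner}, there are subspaces $A\subseteq S$ of dimension $N-t-g=f+v$ and $A'\subseteq Q'$ of dimension $e$ such that $MA\subseteq A'$. Let us show that $A=U_{f+v}$.

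Take general $\Pi\subseteq S$ and $\Sigma\subseteq Q'^*$ of dimensions $t+g+1$ and $e+f=v+2$. Since $f\le g$, formula (\ref{m1}) says that $M^\perp\cap(\Pi\otimes\Sigma)$ has dimension $f$. Comparing dimensions in (\ref{zeroblock}), we get
$$
M^\perp\cap(\Pi\otimes\Sigma)=(A\cap\Pi)\otimes(A'^\perp\cap\Sigma).
$$
On the other hand, $M$ maps $U_{f+v}$ into $LU_{f+v}\cap Q'$, which has dimension $v+1$. By (\ref{zeroblock}), the left-hand side contains $(U_{f+v}\cap\Pi)\otimes\theta$ for some nonzero $\theta\in\Sigma$. So, the lines $U_{f+v}\cap\Pi$ and $A\cap\Pi$ coincide for general $\Pi$. Hence $A=U_{f+v}$.

\emph{Step 3. A contradiction.} Assume that $U_{f+g}\subseteq U_{f+v}$. The codimension of $U_{f+g}$ is $t+v$, so a general subspace of $S$ of dimension $t+v+1$ contains a nonzero vector $u\in U_{f+g}$. By (\ref{m2}), the space $Mu$ has dimension at least $e$. It is contained in $MU_{f+v}$, so Step 2 gives
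$$
MU_{f+v}=Mu\subseteq LU_{f+g}.
$$
Thus all general slices $M=L[Q']$ are contained in the subspace
$$
L'=\{x\in L : xU_{f+v}\subseteq LU_{f+g}\},
$$
which does not depend on $Q'$. By (\ref{m3}), the elements of $M$ have no common kernel. Lemma \ref{slicesspan} now gives $L'=L$. So, $\dim LU_{f+v}\le f+g<f+v$, contrary to Lemma \ref{tight} (\ref{hall}).
\end{proof}

\begin{corollary}\label{square}
Proposition \ref{matrices} holds for $k=m=N$.
\end{corollary}
\begin{proof}
We use Lemma \ref{tight} throughout and denote $P=U_{f+g+v}$. By Lemma \ref{notnested}, the tight subspace $U_{f+g}+U_{f+v}$ is strictly larger than $U_{f+v}$, so it equals $P$. Then $U_{f+g}\cap U_{f+v}$ has dimension $f$, and
\begin{equation}\label{intersection}
U_{f+g}\cap U_{f+v}=U_f.
\end{equation}
Next, $U_v\subseteq U_{f+v}$. Indeed, otherwise the sum of these two subspaces would be $P$, and their intersection would have dimension $v-g$. But $0<v-g<f$, so $v-g\notin\Delta$.

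Now consider $U_v+U_{f+g}$, which must be $U_{f+g}$, $U_{f+v}$, or $P$. In the first case, (\ref{intersection}) gives $U_v\subseteq U_f$, which is impossible since $v>f$. The second case contradicts Lemma \ref{notnested}. Hence $P=U_v\oplus U_{f+g}$. Counting dimensions, we also get $LP=LU_v\oplus LU_{f+g}$.

Therefore, we can choose decompositions of $S$ and $Q$ so that
\begin{align*}
S_1&=U_f,& S_1\oplus S_2&=U_{f+g},& S_3&=U_v,\\
Q_1&=LU_f,& Q_1\oplus Q_2&=LU_{f+g},& Q_3&=LU_v.
\end{align*}
The corresponding standard space contains $L$ and has the same dimension.
\end{proof}

\subsection{Reduction of the general case to square matrices}\label{subsectionreduction}

\begin{proof}[End of the proof of Proposition \ref{matrices}]
Now let $k\ge N$ and $m\ge N$ be arbitrary. By Lemma \ref{defects}, a standard space of $N\times N$ matrices has $\delta(N,j)=\delta(j,N)=0$ for $j=1,2$. Adding zero rows and columns and using Corollary \ref{samedefects}, we get
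$$
\delta_L(k,j)=j(k-N),\qquad \delta_L(j,m)=j(m-N)\qquad(j=1,2).
$$
For $\theta\in Q^*$, let $A_\theta=\{u\in S : u\otimes\theta\in L^\perp\}$. For general $\theta$, this space has dimension $k-N$. For a general pair $\theta,\theta'$, comparing dimensions gives
$$
L^\perp\cap(S\otimes\langle\theta,\theta'\rangle)=(A_\theta\otimes\theta)\oplus(A_{\theta'}\otimes\theta').
$$
This space contains $A_{\theta+\theta'}\otimes(\theta+\theta')$, so $A_{\theta+\theta'}\subseteq A_\theta\cap A_{\theta'}$. Hence $A_\theta=A_{\theta'}$. In other words, for general $\theta$ all the $A_\theta$ are the same subspace $A$ of dimension $k-N$, and $LA=0$.

The transposed argument gives a subspace $B\subseteq Q$ of dimension $N$ with $LS\subseteq B$. So, $L$ comes from a subspace of $\Hom(S/A,B)$. That subspace is standard by Remark \ref{functorial} and Corollary \ref{square}, and therefore $L$ is standard.
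\end{proof}

\section{Subvarieties with standard tangent spaces}\label{sectionintegration}

We now pass from the tangent spaces to the subvariety itself.

\begin{proposition}\label{integration}
Let $Y\subseteq G(k,V)$ be an irreducible closed subvariety whose tangent space at a general point is standard. Then $Y$ is a translate of $R$ by an element of $\GL(V)$.
\end{proposition}

We start with a lemma from linear algebra.

\begin{definition}
Let $A$ and $B$ be vector spaces of the same dimension. A subspace of $\Hom(A,B)$ is \emph{rich} if, in some bases, it contains all block diagonal matrices for some fixed collection of square blocks of sizes at least 2.
\end{definition}

\begin{lemma}\label{symmetric}
Let $a\colon T\to\Hom(A,B)$ be a linear map with rich image, and let $C$ be a vector space.
\begin{enumerate}
\item\label{left} If a linear map $b\colon T\to\Hom(B,C)$ satisfies $b(x)a(y)=b(y)a(x)$ for all $x,y\in T$, then $b=0$.
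\item\label{right} If a linear map $b\colon T\to\Hom(C,A)$ satisfies $a(x)b(y)=a(y)b(x)$ for all $x,y\in T$, then $b=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Identify $A$ with $B$ using the bases from the definition, and choose $z\in T$ with $a(z)=1$. In part \ref{left}, we get $b(x)=b(z)a(x)$ for all $x$. Substituting this back, we see that $b(z)$ vanishes on the images of all commutators $[a(x),a(y)]$. These commutators include all off-diagonal matrix units inside the diagonal blocks. Since the blocks have sizes at least 2, their images span $B$. So, $b(z)=0$ and $b=0$. Part \ref{right} follows by transposition.
\end{proof}

Let $Y^\circ$ be a smooth dense open subset of $Y$. We will consider subbundles of the trivial bundle with fiber $V$ on $Y^\circ$, and we denote the tautological one by $\Lambda$. For a subbundle $A$ and a tangent vector $x$, differentiation of sections defines a linear map of fibers
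$$
D_A(x)\colon A\to V/A,\qquad s\mapsto\partial_xs \bmod A.
$$
We have $D_\Lambda(x)=x$. If $D_A=0$ everywhere, then $A$ is a constant subspace of $V$.

Suppose that $U\subseteq A$ are subbundles, and that all first derivatives of sections of $U$ lie in $A$. Then $D_U(x)$ takes values in $A/U$, and $D_A(x)$ is defined on $A/U$. The equality of mixed partial derivatives gives
\begin{equation}\label{mixed}
D_A(x)D_U(y)=D_A(y)D_U(x).
\end{equation}

\begin{lemma}\label{constant}
Let $k=m$. Let $U\subseteq\Lambda\subseteq A$ be subbundles with $\rk U=\rk(A/\Lambda)=r$, such that every tangent vector $x$ of $Y^\circ$ maps $U$ into $A/\Lambda$. Denote the induced maps by
$$
a(x)\colon U\to A/\Lambda,\qquad c(x)\colon\Lambda/U\to V/A.
$$
Suppose that, for each tangent space $T$ of $Y^\circ$, the spaces $a(T)$ and $c(\ker a)$ are rich. Then $U$ and the first derivatives of its sections span a constant subspace $\widehat U\subseteq V$ of dimension $2r$. Moreover, $\widehat U\cap\Lambda=U$ and $\widehat U+\Lambda=A$ at every point of $Y^\circ$.
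\end{lemma}
\begin{proof}
Formula (\ref{mixed}) applies to $U\subseteq A$. The reduction of $D_U(x)$ modulo $\Lambda$ is $a(x)$, and the restriction of $D_A(x)$ to $\Lambda/U$ is $c(x)$. So, for $x,y\in\ker a$, the maps $D_U(x)$ and $D_U(y)$ take values in $\Lambda/U$, and
$$
c(x)D_U(y)=c(y)D_U(x).
$$
By Lemma \ref{symmetric} (\ref{right}), $D_U$ vanishes on $\ker a$.

Choose $z\in\ker a$ such that $c(z)$ is invertible. Then the kernel of $D_A(z)$ is a complement to $\Lambda/U$ in $A/U$. For every $y\in T$ we have
$$
D_A(z)D_U(y)=D_A(y)D_U(z)=0,
$$
so $\widehat U/U$ is contained in this complement. It also surjects onto $A/\Lambda$, because $a(T)$ contains an invertible map. Hence $\widehat U$ is a subbundle of rank $2r$ with $\widehat U\cap\Lambda=U$ and $\widehat U+\Lambda=A$.

Finally, identify $\widehat U/U$ with $A/\Lambda$ and apply (\ref{mixed}) to $U\subseteq\widehat U$. We get $D_{\widehat U}(x)a(y)=D_{\widehat U}(y)a(x)$. By Lemma \ref{symmetric} (\ref{left}), $D_{\widehat U}=0$.
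\end{proof}

\begin{proof}[Proof of Proposition \ref{integration}]
Choose $Y^\circ$ so that all its tangent spaces are standard. A standard space of $N\times N$ matrices is rich, because $f,g,v\ge2$ and $t\ne1$.

First, let us reduce to the case $k=m=N$. The images of all tangent vectors $x\colon\Lambda\to V/\Lambda$ span a subbundle $\Lambda^+/\Lambda$ of rank $N$. Their common kernel is a subbundle $\Lambda^-\subseteq\Lambda$ of rank $k-N$. Formula (\ref{mixed}) for $\Lambda\subseteq\Lambda^+$ reads $D_{\Lambda^+}(x)y=D_{\Lambda^+}(y)x$. So, $\Lambda^+$ is constant by Lemma \ref{symmetric} (\ref{left}). Passing to annihilators in $V^*$ transposes the tangent spaces, and the same argument shows that $\Lambda^-$ is constant. After a translation, we may assume that $\Lambda^-=S_0$ and $\Lambda^+=S_0\oplus V'$. Then $Y$ is a subvariety of $G(N,V')$, and its general tangent spaces are still standard.

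So, let $k=m=N$. By Lemma \ref{tight} (\ref{list}), each tangent space $T$ of $Y^\circ$ has unique tight subspaces $U_f$, $U_{f+g}$, and $U_v$ in $\Lambda$. In a standard decomposition, they are $S_1$, $S_1\oplus S_2$, and $S_3$. Because of the uniqueness, they form algebraic subbundles after we shrink $Y^\circ$, and so do their images $TU_r\subseteq V/\Lambda$.

Each of the three subbundles satisfies the assumptions of Lemma \ref{constant}, with $A/\Lambda=TU_r$. Indeed, $a(T)$ contains the diagonal blocks of the standard space that belong to $U_r$, and $c(\ker a)$ contains the other diagonal blocks. We obtain constant subspaces
$$
\widehat U_f\subseteq\widehat U_{f+g},\qquad \widehat U_v
$$
of dimensions $2f$, $2(f+g)$, and $2v$. The images of $\widehat U_{f+g}$ and $\widehat U_v$ in $V/\Lambda$ are $TU_{f+g}$ and $TU_v$, which meet in zero. Therefore,
$$
\widehat U_{f+g}\cap\widehat U_v=U_{f+g}\cap U_v=0.
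$$
After one more translation, we may assume that the three constant subspaces are $F$, $W$, and $E$. Then all points of $Y^\circ$ satisfy (\ref{defr}), so $Y\subseteq R$. Both varieties are irreducible of dimension $\dim L_0$, hence $Y=R$.
\end{proof}

\section{Rigidity of the class of $R$}

\begin{theorem}\label{main}
Let $f,g,v,t$ be nonnegative integers satisfying (\ref{parameters}), and suppose that $k$ and $n-k$ are at least $f+g+v+t$. Let $R\subseteq G(k,V)$ be the Richardson variety defined by (\ref{defr}), and let $Y\subseteq G(k,V)$ be an irreducible closed subvariety. Then $\supp Y=\supp R$ if and only if $Y$ is a translate of $R$ by an element of $\GL(V)$.
\end{theorem}
\begin{proof}
Translates have equal classes. Conversely, let $\supp Y=\supp R$. By Lemma \ref{tangentsupport}, a general tangent space of $Y$ has the same support as $L_0$. It is standard by Proposition \ref{matrices}, and it remains to apply Proposition \ref{integration}.
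\end{proof}

\begin{corollary}\label{false}
The Richardson class $[R]$ is rigid and has at least two Schubert terms. Conjecture \ref{conj} fails in $G(k,n)$ whenever $k\ge14$ and $n-k\ge14$.
\end{corollary}
\begin{proof}
The rigidity follows from Theorem \ref{main} and Lemma \ref{richardson}.

To count the terms, we may assume that $k=m=N$ by Remark \ref{functorial}. Suppose that $\supp L_0=\{\kappa\}$. The span of the matrix units corresponding to the boxes of $\kappa$ has the same support, so it is standard by Proposition \ref{matrices}. It is also stable under a Borel subgroup of $\Gamma$, which must then preserve the unique tight subspaces $U_v$ and $U_{f+g}$. But the subspaces of $S$ preserved by a Borel subgroup form a chain, while $U_v\cap U_{f+g}=0$. This is a contradiction.

For the last claim, take $(f,g,v,t)=(4,4,6,0)$.
\end{proof}

\begin{corollary}\label{face}
Among all linear combinations of the Schubert terms of $[R]$ with positive coefficients, only $[R]$ itself is the class of an irreducible subvariety. In particular, $d[R]$ is not such a class for any $d\ge2$.\qed
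\end{corollary}

\section{Numerical examples}

In this section, $k=m=N$. Reading off the Schubert conditions (\ref{defr}), we get
$$
[R]=\sigma_\lambda\sigma_\nu,\qquad \lambda=((N-f)^f,(N-f-g)^g),\qquad \nu=((N-v)^v).
$$
For $t=0$, the terms of this product are easy to describe, and their number is unbounded.

\begin{proposition}\label{manyterms}
Let $t=0$, and let $\mu$ and $\rho$ be as in (\ref{murho}). Then $\int_R\sigma_\kappa$ equals the Littlewood--Richardson coefficient $c^\kappa_{\mu\rho}$. The class $[R]$ has at least $g+1$ Schubert terms.
\end{proposition}
\begin{proof}
We have $R=X\times G(v,E)$, where $X\subseteq G(f+g,W)$ is a Schubert variety whose class is dual to $\sigma_\mu$. The class of a point in $G(v,E)$ is $\sigma_\rho$. The tautological bundle on $R$ is the direct sum of the tautological bundles of the factors. So, $\sigma_\kappa$ restricts to $\sum c^\kappa_{\alpha\beta}\,\sigma_\alpha\otimes\sigma_\beta$, and the first claim follows.

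View $\mu$ and $\rho$ as vectors of length $N$. By the Parthasarathy--Ranga Rao--Varadarajan conjecture, proved in \cite{kumar}, we have $c^\kappa_{\mu\rho}>0$ whenever $\kappa$ is the decreasing rearrangement of $\mu+w\rho$ for a permutation $w$. For $0\le j\le g$, add $j$ of the nonzero parts of $\rho$ to the largest parts of $\mu$, and add the other $v-j$ to zero parts of $\mu$. The resulting partition fits into the $N\times N$ square and has exactly $j$ parts equal to $N$. This gives $g+1$ different terms.
\end{proof}

\begin{example}
For $(f,g,v,t)=(4,4,6,0)$, we get the rigid class $\sigma_{(10^4,6^4)}\sigma_{(8^6)}$ in $G(14,28)$. Here $R$ is the variety from the Introduction. It has dimension 84, and its support contains the partitions $(14^4,10^2,4^2)$ and $(8^4,6^6,4^4)$.
\end{example}

\begin{example}
Removing $\lambda$ and $\nu$ from opposite corners of the $N\times N$ square leaves the skew diagram of $R$. For $t=0$ this diagram is disconnected, but for $t\ge2$ it contains $t$ full rows and is connected. So, Conjecture \ref{conj} is false for connected skew diagrams as well. For instance, $(f,g,v,t)=(4,4,6,2)$ gives the rigid class $\sigma_{(12^4,8^4)}\sigma_{(10^6)}$ in $G(16,32)$.
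\end{example}

\begin{sideremark}
In \cite[Theorem 4.15]{lsy}, representatives other than Richardson varieties are constructed for products in which one factor is a rectangle with at least as many rows as the other factor. In our examples, the rectangle $\nu$ has $v$ rows and $\lambda$ has $f+g$ rows. The inequality $v<f+g$, which we used in (\ref{m2}), is what keeps us outside that situation.
\end{sideremark}

\begin{thebibliography}{99}

\bibitem{bryant} R.~Bryant, \emph{Rigidity and quasi-rigidity of extremal cycles in Hermitian symmetric spaces}, arXiv:math/0006186.

\bibitem{bcp} A.~S.~Buch, P.-E.~Chaput, N.~Perrin, \emph{Equivariant rigidity of Richardson varieties}, preprint.

\bibitem{coskun} I.~Coskun, \emph{Rigid and non-smoothable Schubert classes}, J. Differential Geom. \textbf{87} (2011), 493--514.

\bibitem{coskunrobles} I.~Coskun, C.~Robles, \emph{Flexibility of Schubert classes}, Differential Geom. Appl. \textbf{31} (2013), 759--774.

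\bibitem{hong} J.~Hong, \emph{Rigidity of singular Schubert varieties in $\mathrm{Gr}(m,n)$}, J. Differential Geom. \textbf{71} (2005), 1--22.

\bibitem{huh} J.~Huh, \emph{Milnor numbers of projective hypersurfaces and the chromatic polynomial of graphs}, J. Amer. Math. Soc. \textbf{25} (2012), 907--927.

\bibitem{kleiman} S.~L.~Kleiman, \emph{The transversality of a general translate}, Compositio Math. \textbf{28} (1974), 287--297.

\bibitem{kumar} S.~Kumar, \emph{Proof of the Parthasarathy--Ranga Rao--Varadarajan conjecture}, Invent. Math. \textbf{93} (1988), 117--130.

\bibitem{lsy} Y.~Liu, A.~Sheshmani, S.-T.~Yau, \emph{Flexibility of Richardson varieties and cycle-theoretic stability conditions in the Chow group}, arXiv:2612.19914.

\bibitem{roblesthe} C.~Robles, D.~The, \emph{Rigid Schubert varieties in compact Hermitian symmetric spaces}, Selecta Math. (N.S.) \textbf{18} (2012), 717--777.

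\bibitem{walters} M.~Walters, \emph{Geometry and uniqueness of some extreme subvarieties in complex Grassmannians}, Ph.D. thesis, University of Michigan, 1997.

\end{thebibliography}

\end{document}
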